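\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent{\bf Proof:~~}}{\hspace*{\fill}$\Box$\smallskip}
\newcommand{\xhdr}[1]{\paragraph{\bf #1.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\expect}{{\mathbb{E}}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}
\title{Optimal Stopping with a Chosen Order:\\ The Cost of Accuracy and the Role of Loss Aversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{titlepage}
\maketitle
\begin{abstract}
A decision-maker who examines options one at a time, and cannot return to those it has declined, often gets to choose the order in which it sees them. Finding the best order is a classical problem in optimal stopping. It is known to be weakly NP-hard and to have approximation schemes, but whether it has a fully polynomial scheme has remained open.

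We determine the complexity of this problem up to logarithmic factors in the exponent. We give an algorithm that finds a $(1-\eps)$-optimal order in time $2^{\tilde O(1/\sqrt{\eps})}$ times a polynomial in the input length, and we show that under the Exponential Time Hypothesis a factor of $2^{\tilde\Omega(1/\sqrt{\eps})}$ is necessary. The problem is strongly NP-hard even when each option has only three possible values, so it has no fully polynomial scheme unless $\mathrm{P}=\mathrm{NP}$. The same bounds hold for sequential posted pricing of one item and for Pandora's box with commitment.

We then turn to the loss-averse agents of Kleinberg, Kleinberg and Oren. Any positive level $\lambda$ of loss aversion rules out approximation schemes altogether. When $\lambda$ is part of the input, it is NP-hard to approximate the best order within $(\log\lambda)^{1-\beta}$ for any $\beta>0$, which nearly matches the $O(\log\lambda)$ guarantee of a random order.
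\end{abstract}
\thispagestyle{empty}
\end{titlepage}

\section{Introduction}

A recruiter scheduling interviews and a broker planning a day of house viewings have a similar task. Each knows something about the options, and each knows that an option which is turned down will not be available later. The schedule therefore affects the outcome. It is natural to look at a long shot early, while there is still something to fall back on, and to save a dependable option for the end. But one option may be both a long shot and a good fallback, and then it is far from clear where it belongs.

The standard model of this task goes back to Hill \cite{Hill} and to Hill and Hordijk \cite{HH}. There are $n$ candidates with independent values drawn from known distributions. We fix an order, and an agent then inspects the candidates in that order and stops at one of them. For a rational agent, the worst-case benefit of choosing the order is now understood: recent work shows that the best order secures the same fraction of the expected maximum, about $0.745$, that can be secured with identically distributed values \cite{PT,Sharp}.

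The order matters much more for the behaviorally biased agents introduced by Kleinberg, Kleinberg and Oren \cite{KKO} (see also \cite{CGW}). Such an agent treats the best value it has seen as a reference point, and it suffers $\lambda$ times any shortfall below that point. In a bad order its selection can be worse than the expected maximum by a factor of $\lambda+2$, while in a random order the factor is $O(\log\lambda)$. This led the authors of \cite{KKO} to consider choosing the order so as to maximize the expected value of the agent's selection. They showed that two simple orders suffice for a factor of $2$ when each candidate has two possible values.

These results describe the worst case over all distributions. Someone who must draw up a schedule has particular distributions in hand and wants the best order for them. How hard is that order to find?

\xhdr{Earlier work on computing an order}
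For a rational agent, Agrawal, Sethuraman and Zhang \cite{ASZ} gave a polynomial-time algorithm for two-point distributions. They showed that the problem is NP-hard for three-point distributions with common endpoints, and gave a fully polynomial approximation scheme (FPTAS) for that case. For general distributions, Fu, Li and Xu \cite{FLX} gave a polynomial-time approximation scheme. Liu, Paes Leme, P\'al, Schneider and Sivan \cite{LPPSS} and Segev and Singla \cite{SS} gave efficient schemes, which run in time $f(\eps)$ times a fixed polynomial, with $f$ exponential in a power of $1/\eps$ or larger. The known hardness is of the weak kind and does not exclude an FPTAS. To our knowledge it has been open whether any exponential dependence on the accuracy is needed, and nothing has been known about computing the best order for a loss-averse agent.

\xhdr{The present work: The complexity of choosing an order}
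Our main result is that, for a rational agent, the cost of finding a $(1-\eps)$-optimal order is
\[
2^{\tilde\Theta(1/\sqrt{\eps})}
\]
times a polynomial in the input length. The upper bound is a new deterministic algorithm. The lower bound assumes the Exponential Time Hypothesis (ETH), and it holds even for three-point distributions. The same construction shows that the problem is strongly NP-hard, so there is no FPTAS unless $\mathrm{P}=\mathrm{NP}$. Both bounds carry over to sequential posted pricing of a single item, where approximation schemes \cite{CEGMM} and NP-hardness \cite{XLH} were known, and to Pandora's box with commitment \cite{FLX,SS}.

The square root has the same source in both bounds. The value of an order is governed by a convex function of one variable, and a convex function can be approximated to within $\eps$ by about $1/\sqrt\eps$ linear pieces. The algorithm keeps track of two numbers for each piece. The lower bound encodes one constraint in each of about $1/\sqrt{\eps}$ pieces.

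Loss aversion changes the picture. A biased agent maximizes its own utility, which differs from the value of its selection. A very small improvement in its fallback options can tip it from settling early to searching on, and this has a large effect on the value it obtains. We use this to show that there is no approximation scheme for any fixed $\lambda>0$. For small $\lambda$ the best ratio achievable in polynomial time is $1+\Theta(\lambda)$. When $\lambda$ is part of the input, even a ratio of $(\log\lambda)^{1-\beta}$ is NP-hard to achieve. In terms of $\lambda$, then, no efficient method does much better than shuffling the candidates.

Two gaps remain. Our bounds for rational agents differ by logarithmic factors in the exponent, and for a large \emph{fixed} $\lambda$ we only place the best ratio between $2-o(1)$ and $O(\log\lambda)$.

Section \ref{sec-model} sets up the model. Section \ref{sec-rational} treats rational agents, and Section \ref{sec-biased} treats biased ones.

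\section{Model and Preliminaries}\label{sec-model}

The input consists of independent non-negative random variables $V_1,\dots,V_n$, each given by a finite list of rational values and probabilities. We write $L$ for the length of the input. We choose an order $\sigma$ and announce it to the agent. The agent sees the values in this order and must accept or reject each one immediately. If it reaches the last candidate, it accepts.

As in \cite{KKO}, a \emph{$\lambda$-biased agent} that accepts the value $x$, after having seen a largest earlier value $v$, has utility $x-\lambda(v-x)^+$. We call $v$ the reference value. The agent maximizes its expected utility, stopping in case of a tie, and it is \emph{rational} if $\lambda=0$. Let $\Val_\lambda(\sigma)$ be the expected value of the candidate it accepts, and let $\OPT_\lambda=\max_\sigma\Val_\lambda(\sigma)$. For rational $\lambda$, backward induction over positions and reference values computes $\Val_\lambda(\sigma)$ in polynomial time. An order is a \emph{$\rho$-approximation} if $\rho\cdot\Val_\lambda(\sigma)\ge\OPT_\lambda$, and it is \emph{$(1-\eps)$-optimal} if $\Val_\lambda(\sigma)\ge(1-\eps)\OPT_\lambda$.

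For a rational agent it is convenient to choose thresholds first and let them determine the order. Each positive point $\theta$ in the support of $V_i$ gives an \emph{offer}
\[
(p,h)=\bigl(\Pr(V_i\ge\theta),\ \expect[V_i\mid V_i\ge\theta]\bigr),
\]
and we call $h$ its \emph{height}. Every candidate also has the empty offer $(0,0)$. A \emph{selection} $s$ picks one offer $(p_i,h_i)$ for each candidate. Let $Y_1,\dots,Y_n$ be independent, with $Y_i=h_i$ with probability $p_i$ and $Y_i=0$ otherwise, and define
\begin{equation}\label{eq-W}
W(s)=\expect[\max_i Y_i]=\int_0^\infty\Bigl(1-\prod_{i:\,h_i>x}(1-p_i)\Bigr)dx .
\end{equation}
The following reformulation is essentially known; compare \cite{CEGMM,LPPSS}.

\begin{lemma}\label{lem-offers}
$\OPT_0=\max_s W(s)$. For any selection $s$, the order $\sigma$ of decreasing heights has $\Val_0(\sigma)\ge W(s)$.
\end{lemma}
\begin{proof}
Fix an order and a selection, and accept the first candidate that meets its threshold, earning $0$ if there is none. This rule earns the expectation of the first non-zero $Y_i$ in the order. That is at most $W(s)$, with equality when the heights decrease. In any order, it is optimal for a rational agent to accept a value exactly when it exceeds the expected value of continuing, taken to be $0$ at the end. This is a rule of the form just described.
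\end{proof}

Replacing an empty offer by another offer never decreases $W$, so in lower bounds we may ignore empty offers. The next claim lets us build candidates with two prescribed offers.

\begin{claim}\label{clm-two}
Suppose that $1\ge p>p'>0$, $h<h'$ and $ph>p'h'$. Then there is a distribution on at most three points whose non-empty offers are exactly $(p,h)$ and $(p',h')$.
\end{claim}
\begin{proof}
Let $y=(ph-p'h')/(p-p')$, so that $0<y<h$. Put probability $p'$ on $h'$, probability $p-p'$ on $y$, and the rest on $0$.
\end{proof}

Our reductions start from a \emph{balancing instance}. This is a loopless multigraph on vertices $1,\dots,m$, with positive integer edge weights $a_e$ and positive integer targets $b_k$, such that $\sum_e a_e=\sum_k b_k=B$. An \emph{orientation} assigns each edge to one of its endpoints. The \emph{load} $\ell_k$ is the weight assigned to vertex $k$, and the vertex is \emph{balanced} if $\ell_k=b_k$. Appendix \ref{app-balance} derives the following statement from the PCP theorem.

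\begin{proposition}\label{prop-gap}
There are constants $c,d,\gamma>0$ and a polynomial-time map from 3-CNF formulas with $N$ clauses to balancing instances with $m=O(N\log^c N)$, $B=O(m)$ and $a_e\le d=b_1$ for all $e$, such that the following holds. If the formula is satisfiable, some orientation balances every vertex. Otherwise, every orientation leaves at least $\gamma m$ vertices unbalanced.
\end{proposition}

We use ETH in the form given by the sparsification lemma \cite{IPZ}: satisfiability of 3-CNF formulas with $N$ clauses cannot be decided in time $2^{o(N)}$.

\section{The Cost of Accuracy}\label{sec-rational}

Throughout this section the agent is rational. We first construct hard instances, and then give an algorithm showing that they are essentially the hardest.

\subsection{A Lower Bound for Three-Point Distributions}

We turn each vertex of a balancing instance into a height, and each edge into a candidate with one offer for each endpoint. The parameters are chosen so that all orientations have the same value to first order. The second-order term then penalizes imbalance.

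\begin{example}\label{exm-hard}
Given a balancing instance, let $w_k=1+k/m$ for $0\le k\le m$, and put
\[
\Lambda_k^*=\sum_{j\ge k}\frac{b_j}{Bw_j}\quad(1\le k\le m),\qquad
h_0=e^{2+\Lambda_1^*},\qquad h_k=h_{k-1}+\frac{e^{\Lambda_k^*}}{m}.
\]
For each edge $e$ there is a candidate that has, for each endpoint $k$ of $e$, the offer
\[
\bigl(1-e^{-a_e/(Bw_k)},\ h_k\bigr).
\]
One additional candidate has value $h_0$ with probability $1-e^{-2}$, and value $0$ otherwise.
\end{example}

Since $0\le\Lambda_k^*\le1$, all heights are at most $e^3+e<23$.

\begin{claim}
The candidates in Example \ref{exm-hard} can be realized by three-point distributions.
\end{claim}
\begin{proof}
Fix an edge and let $\alpha=a_e/B\le1$. As $k$ grows, the probability of the offer decreases and its height increases. By Claim \ref{clm-two}, it remains to show that their product decreases. Let $h(w)$ be the piecewise linear function on $[1,2]$ with $h(w_k)=h_k$. Its slope is at most $e^{\Lambda_1^*}$ and its value is at least $h_0$, so $h'/h\le e^{-2}$. Writing $z=\alpha/w\in(0,1]$, we have
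\[
\frac{d}{dw}\ln\bigl(1-e^{-\alpha/w}\bigr)=-\frac1w\cdot\frac{z}{e^z-1}\le-\frac{1}{2(e-1)}<-e^{-2}.
\]
Hence $h(w)(1-e^{-\alpha/w})$ is strictly decreasing.
\end{proof}

Selections without empty offers correspond to orientations. Let $\Lambda^*(x)$ equal $2+\Lambda_1^*$ on $[0,h_0)$, equal $\Lambda_k^*$ on $[h_{k-1},h_k)$, and equal $0$ for $x\ge h_m$. Put $W^*=\int_0^\infty(1-e^{-\Lambda^*(x)})\,dx$.

\begin{claim}\label{clm-penalty}
An orientation that balances every vertex has value $W^*$. An orientation that leaves $u$ vertices unbalanced has value at most $W^*-u/(100\,mB^2)$.
\end{claim}
\begin{proof}
Given an orientation, define $\Lambda_k$ and $\Lambda(x)$ in the same way as $\Lambda_k^*$ and $\Lambda^*(x)$, with the loads $\ell_j$ in place of the targets $b_j$ and with the same heights. By \eqref{eq-W}, its value is $W=\int(1-e^{-\Lambda})$. This proves the first statement.

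The heights were chosen so that $\int_0^{h_k}e^{-\Lambda^*}=w_k$ for every $k\ge0$. Therefore
\[
\int_0^\infty e^{-\Lambda^*}\Lambda\,dx=2w_0+\sum_{k=1}^m\frac{\ell_k}{Bw_k}\cdot w_k=3 .
\]
The same calculation with $b_k$ in place of $\ell_k$ gives $\int e^{-\Lambda^*}\Lambda^*=3$. It follows that
\[
W^*-W=\int_0^\infty\Bigl(e^{-\Lambda}-e^{-\Lambda^*}+e^{-\Lambda^*}(\Lambda-\Lambda^*)\Bigr)dx .
\]
The integrand is non-negative by convexity. On $[h_{k-1},h_k)$ both $\Lambda$ and $\Lambda^*$ lie in $[0,1]$, so there it is at least $\delta_k^2/(2e)$, where $\delta_k=\Lambda_k-\Lambda_k^*$. Each of these intervals has length at least $1/m$, and so
\[
W^*-W\ge\frac{1}{2em}\sum_{k=1}^m\delta_k^2 .
\]
Set $\delta_{m+1}=0$. If vertex $k$ is unbalanced, then $|\delta_k-\delta_{k+1}|=|\ell_k-b_k|/(Bw_k)\ge1/(2B)$, and hence $\delta_k^2+\delta_{k+1}^2\ge1/(8B^2)$. Summing over the unbalanced vertices gives $\sum_k\delta_k^2\ge u/(16B^2)$. The claim follows because $32e<100$.
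\end{proof}

\begin{theorem}\label{thm-lower}
The following statements hold even when each candidate has at most three possible values.
\begin{enumerate}
\item Computing $\OPT_0$ is strongly NP-hard, and there is no FPTAS for the best order unless $\mathrm{P}=\mathrm{NP}$.
\item There is a constant $C$ such that, under ETH, no algorithm finds a $(1-\eps)$-optimal order in time $2^{O(\eps^{-1/2}/\log^C(1/\eps))}\cdot L^{O(1)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Example \ref{exm-hard} to the instance from Proposition \ref{prop-gap}. There are $O(m)$ candidates. By Lemma \ref{lem-offers} and Claim \ref{clm-penalty}, $\OPT_0=W^*$ if the formula is satisfiable. Otherwise
\[
\OPT_0\le W^*-\frac{\gamma}{100B^2}=W^*-\Omega(m^{-2}).
\]
Appendix \ref{app-round} shows that all values and probabilities can be rounded to multiples of $1/Q$, for an integer $Q=O(m^4)$, while keeping a gap of this order. We obtain a rational threshold $T$ and a number $\Delta=\Omega(m^{-2})$ such that $\OPT_0\ge T+\Delta$ in the satisfiable case and $\OPT_0\le T-\Delta$ otherwise. All values are below $23$, so this proves strong NP-hardness.

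Now take $\eps=\Delta/24$. A $(1-\eps)$-optimal order has value above $T$ exactly when the formula is satisfiable, and we can compute this value. Since $1/\eps=O(m^2)$, an FPTAS would decide satisfiability in polynomial time. Since $\eps^{-1/2}=O(N\log^cN)$, an algorithm as in the second statement with $C=c+1$ would decide it in time $2^{O(N/\log N)}$.
\end{proof}

\subsection{A Matching Algorithm}

\begin{theorem}\label{thm-upper}
There is a deterministic algorithm that finds a $(1-\eps)$-optimal order, for arbitrary finite distributions, in time $2^{O(\eps^{-1/2}\log^{5/2}(1/\eps))}\cdot L^{O(1)}$.
\end{theorem}

We will find a selection $s$ with $W(s)\ge(1-9\eps)\OPT_0$, which suffices by Lemma \ref{lem-offers}. The algorithm uses nothing about the candidates except their lists of offers. We assume that $1/\eps$ is an integer and is at least $10$.

Let $\mu$ be the largest product $ph$ among all offers, which we may assume is positive. Then $\mu\le\OPT_0\le n\mu$. By trying $O(\log n)$ scalings, we may therefore assume that $1\le\OPT_0\le2$. Set
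\[
R=\lceil2\ln(1/\eps)\rceil,\qquad D=2(R+1),
\]
and let $X$ be the least power of two that is at least $3D^2/\eps$.

Give each offer $(p,h)$ a rational \emph{rate} $r\in[(1-\eps)\tilde r,\tilde r]$, where $\tilde r=\min\{-\ln(1-p),\ln(1/\eps)\}$. For a selection $s$, define
\[
\Lambda_s(x)=\sum_{i:\,h_i>x}r_i,\qquad
G_s(x)=\int_x^\infty\Lambda_s=\sum_i r_i(h_i-x)^+,\qquad
F(s)=\int_0^\infty\bigl(1-e^{-\Lambda_s}\bigr).
\]
Both $\Lambda_s$ and $G_s$ are sums over the candidates, and $G_s$ is convex. Each rate satisfies $(1-\eps)^2p\le1-e^{-r}\le p$. Discarding each $Y_i$ independently, with probability at most $q$, preserves at least a $1-q$ fraction of $\expect[\max_iY_i]$. Hence
\begin{equation}\label{eq-F}
(1-\eps)^2\,W(s)\le F(s)\le W(s).
\end{equation}

\begin{claim}\label{clm-star}
Some selection $s^*$ has $F(s^*)\ge(1-\eps)^3\OPT_0$, $\Lambda_{s^*}(0)\le R$ and $G_{s^*}(0)\le D$.
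\end{claim}
\begin{proof}
Sort the offers of an optimal selection by decreasing height. Keep the shortest prefix whose total rate reaches $\ln(1/\eps)$, or keep everything if there is no such prefix. Replace the other offers by empty ones. The total rate is now at most $R$. Wherever $\Lambda$ has changed it is still at least $\ln(1/\eps)$, so $F$ has kept at least a $1-\eps$ fraction of its value. Finally, $y\le(R+1)(1-e^{-y})$ for $0\le y\le R$, which gives $G_{s^*}(0)\le(R+1)F(s^*)\le D$.
\end{proof}

From now on we write $\Lambda^*$ and $G^*$ for $\Lambda_{s^*}$ and $G_{s^*}$. The key observation is that, in order to do nearly as well as $s^*$, we need not reproduce $\Lambda^*$. It is enough to nearly dominate its integral $G^*$.

\begin{lemma}\label{lem-stable}
If $G_s(x)\ge G^*(x)-\eta$ for all $x\in[0,X]$, where $\eta\ge0$, then
\[
F(s)\ge F(s^*)-\eta-D\,G_s(0)/X.
\]
\end{lemma}
\begin{proof}
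Let $\phi=e^{-\Lambda_s}$. By concavity of $1-e^{-y}$, we have $F(s^*)-F(s)\le\int\phi\,(\Lambda^*-\Lambda_s)$. The function $\phi$ is non-decreasing, right-continuous and eventually equal to $1$. So for $0<t<1$, the set where $\phi>t$ is a half-line $[x_t,\infty)$, and
\[
\int_0^\infty\phi\,(\Lambda^*-\Lambda_s)\,dx=\int_0^1\bigl(G^*(x_t)-G_s(x_t)\bigr)\,dt .
\]
The integrand on the right is at most $\eta$ when $x_t\le X$, and it is always at most $D$. The set of $t$ with $x_t>X$ has measure $1-\phi(X)\le\Lambda_s(X)\le G_s(0)/X$.
\end{proof}

Next we show that $G^*$ is described by few tangent lines. This is a version of the classical bound for approximating convex curves by polygons; see Dudley \cite{Dudley}.

\begin{lemma}\label{lem-tangent}
There are integer multiples $0=x_0<x_1<\dots<x_M=X$ of $\eps/R$, with
\[
M\le(1+\log_2X)\bigl(1+\sqrt{D/\eps}\bigr)=O\bigl(\eps^{-1/2}\log^{3/2}(1/\eps)\bigr),
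\]
such that $G^*(x)\le G^*(x_k)-\Lambda^*(x_k)(x-x_k)+2\eps$ for every $k<M$ and $x\in[x_k,x_{k+1}]$.
\end{lemma}
\begin{proof}
Treat the blocks $[0,1],[1,2],[2,4],\dots,[X/2,X]$ separately, starting each one at its left endpoint. The error of the tangent at $x_k$ is
\[
E(x)=\int_{x_k}^x\bigl(\Lambda^*(x_k)-\Lambda^*(y)\bigr)dy .
\]
Let $x_{k+1}$ be the first later multiple of $\eps/R$ in the block at which $E>\eps$, or the right endpoint of the block if there is none. Since $E$ is non-decreasing and $R$-Lipschitz, it is at most $2\eps$ on $[x_k,x_{k+1}]$.

Every interval in a block, except possibly the last, satisfies
\[
(x_{k+1}-x_k)\bigl(\Lambda^*(x_k)-\Lambda^*(x_{k+1})\bigr)>\eps.
\]
Suppose a block $[a,a']$ contains $j$ such intervals. Taking square roots, summing, and applying the Cauchy--Schwarz inequality gives $j\sqrt\eps\le\sqrt{(a'-a)\Lambda^*(a)}$. For the first block, $(a'-a)\Lambda^*(a)\le R\le D$. For the others it equals $a\Lambda^*(a)\le G^*(0)\le D$. Thus $j\le\sqrt{D/\eps}$.
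\end{proof}

The algorithm tries every sequence of grid points that obeys the bound on $M$. There are $(1/\eps)^{O(M)}$ of them. For each one it runs a dynamic program that trims its tables as in Ibarra and Kim \cite{IK}. We merge the tables along a balanced tree, as is done for knapsack problems (see, e.g., \cite{Chan}), so that trimming errors compound only $O(\log n)$ times.

\medskip\noindent{\bf Proof of Theorem \ref{thm-upper}:~~}
Fix the sequence $x_0,\dots,x_M$. Let $\tau=1/(nX)$, $\xi=\eps/D$, $J=\lceil\log_2n\rceil+1$ and $\eta=\xi/(2J)$, so that $(1+\eta)^J\le1+\xi$. The \emph{signature} of an offer with rate $r$ and height $h$ is the vector with the $2M$ coordinates
\[
\tau+r(h-x_k)^+\qquad\text{and}\qquad\tau+r\cdot\mathbf 1[h>x_k],\qquad 0\le k<M .
\]
The signature of a partial selection is the sum of the signatures of its offers. A complete selection thus has the coordinates $G_s(x_k)+1/X$ and $\Lambda_s(x_k)+1/X$.

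Place the candidates at the leaves of a binary tree with $J$ levels. At a leaf, list all the offers of its candidate. At an internal node, list all combinations of an entry stored at one child with an entry stored at the other. In both cases, delete the entries that have a coordinate above $3D$. Then classify each remaining entry by the integers $\lfloor\log_{1+\eta}(z/\tau)\rfloor$, one for each of its coordinates $z$, and store one entry from each class. The algorithm evaluates $W$ on all entries stored at the root, over all sequences and scalings, and returns the best.

Consider the sequence given by Lemma \ref{lem-tangent}. We claim that a node at height $j$, counting leaves as height $1$, stores an entry whose coordinates are all within a factor $(1+\eta)^j$ of those of the corresponding part of $s^*$. By induction, the list at that node contains an entry within a factor $(1+\eta)^{j-1}$. Its coordinates are at most $(1+\xi)(D+1)\le3D$, so it is not deleted. Passing to the stored member of its class costs one more factor of $1+\eta$, which proves the claim.

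So the root stores a selection $s$ with $G_s(0)\le3D$ such that, for every $k<M$,
\[
G_s(x_k)\ge G^*(x_k)-\xi(D+1),\qquad
\Lambda_s(x_k)\le\Lambda^*(x_k)+\xi\bigl(\Lambda^*(x_k)+1/X\bigr).
\]
Let $x\in[x_k,x_{k+1}]$, and let $y=G^*(x_k)-\Lambda^*(x_k)(x-x_k)$, so that $G^*(x)\le y+2\eps$. If $y\le0$, then $G_s(x)\ge y$ trivially. If $y>0$, then $\Lambda^*(x_k)(x-x_k)\le D$, and the convexity of $G_s$ gives
\[
G_s(x)\ge G_s(x_k)-\Lambda_s(x_k)(x-x_k)\ge y-2\xi(D+1)\ge y-3\eps .
\]
Hence $G_s\ge G^*-5\eps$ on $[0,X]$. By \eqref{eq-F}, Lemma \ref{lem-stable} and Claim \ref{clm-star},
\[
W(s)\ge F(s)\ge F(s^*)-5\eps-3D^2/X\ge(1-\eps)^3\OPT_0-6\eps\ge(1-9\eps)\OPT_0 .
\]

For the running time, each coordinate falls into one of $O(\eta^{-1}\log(3D/\tau))=(\ln(3n)/\eps)^{O(1)}$ classes. All numbers have length polynomial in $L$ and $1/\eps$. The total time is therefore $(\ln(3n)/\eps)^{O(M)}L^{O(1)}$. The inequality $y^j\le j!\,e^y$ shows that $(\ln 3n)^{O(M)}\le 3n\cdot M^{O(M)}$, so this is $2^{O(M\log(1/\eps))}L^{O(1)}$.
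\hspace*{\fill}$\Box$

\subsection{Posted Prices and Pandora's Box}

In \emph{sequential posted pricing}, a seller with one item approaches buyers with independent values in an order of its choice. Each buyer is quoted at most one take-it-or-leave-it price, and the seller maximizes expected revenue. In \emph{Pandora's box with commitment}, inspecting candidate $i$ costs $c_i\ge0$, candidates may be skipped, and an inspected candidate must be accepted or abandoned at once. The goal is to maximize the expected accepted value minus the costs.

\begin{corollary}
Theorems \ref{thm-lower} and \ref{thm-upper} also hold for both of these problems.
\end{corollary}
\begin{proof}
For pricing, give buyer $i$ the offer $(\Pr(V_i\ge z),z)$ for each positive support point $z$. For Pandora's box, replace each non-empty offer $(p,h)$ of candidate $i$ by $(p,h-c_i/p)$, and delete it if the new height is not positive. In both problems, backward induction gives an optimal policy that makes one offer to each candidate in a fixed order. As in Lemma \ref{lem-offers}, the optimum is then $\max_sW(s)$, and the algorithm applies.

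The lower bounds hold for Pandora's box because all costs may be zero. For pricing, the two offers $(p,h)$ and $(p',h')$ of an edge in Example \ref{exm-hard} are exactly the offers of a buyer whose value is $h'$ with probability $p'$, $h$ with probability $p-p'$, and $0$ otherwise.
\end{proof}

\section{Ordering for a Loss-Averse Agent}\label{sec-biased}

A biased agent with reference value $1$ has utility $1-(1+\lambda)(1-x)$ for each value $x\le1$. Among such values it therefore behaves rationally. Both reductions in this section use a hard instance for a rational agent, with values below $1$, as a \emph{fallback}. To it we add a few \emph{anchors}, which are independent candidates with possible values $0$, $1$ and a large number $H$. An agent that sees $H$ always accepts it. An agent that sees $1$ searches on only if the fallback has been ordered well enough.

\subsection{A Fixed Level of Loss Aversion}

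\begin{theorem}\label{thm-fixed}
Fix rational numbers $\lambda>0$ and $0<q<1$. It is NP-hard to find a $\rho$-approximate order for a $\lambda$-biased agent, even with three-point distributions, for any constant
\[
\rho<1+\frac{1-q}{1+q}\cdot\frac{q\lambda}{1+q\lambda}.
\]
\end{theorem}
\begin{proof}
Let $\zeta>0$ be a small rational constant. Take as the fallback the instance from the proof of Theorem \ref{thm-lower}, scaled so that its values and its threshold $T$ lie in $[0,\zeta]$. Let $P$ be its optimum for a rational agent. It is NP-hard to distinguish $P>T$ from $P<T$.

Add two anchors. Each equals $H$ with probability $\zeta$, equals $0$ with probability $q$, and equals $1$ otherwise. We choose $H$ so that
\[
\kappa:=\zeta(H-1)=q(1+\lambda)(1-T).
\]
The mean of an anchor is $\mu=1-q+\kappa$.

Suppose that the first anchor shows $1$ and the agent continues. If the second anchor is $H$ or $1$, the agent's utility is at most that value. Conditional on the second anchor being $0$, the agent obtains an expected value of at most $P$ from the fallback candidates that remain, and its reference value is $1$. So its expected utility from continuing is at most
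\begin{equation}\label{eq-cont}
1+\kappa-q(1+\lambda)(1-P)=1+q(1+\lambda)(P-T).
\end{equation}
Equality holds if the two anchors come first and the fallback follows in its best order.

If $P>T$, use that order. By \eqref{eq-cont} the agent rejects $1$ at the first anchor, and it also rejects $0$. At the second anchor it accepts any non-zero value. Hence $\OPT_\lambda\ge\kappa+(1-\zeta)\mu$.

If $P<T$, then in every order an agent that reaches the first anchor accepts it unless it is $0$. Writing $A_1,A_2$ for the two anchors, the accepted value is at most $\zeta+A_1+\mathbf 1[A_1=0]A_2$. Hence $\OPT_\lambda\le\zeta+(1+q)\mu$.

As $\zeta\to0$, we have $\kappa\to q(1+\lambda)$ and $\mu\to1+q\lambda$. The ratio of the two bounds tends to
\[
\frac{1+q+2q\lambda}{(1+q)(1+q\lambda)},
\]
which is the quantity in the statement. For small enough $\zeta$, evaluating a $\rho$-approximate order distinguishes the two cases.
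\end{proof}

Taking $q=1/2$ gives the bound $1+\lambda/(3\lambda+6)$. Taking $q$ close to $\lambda^{-1/2}$ gives $2-O(\lambda^{-1/2})$ for large $\lambda$.

\begin{corollary}
Suppose $\mathrm{P}\ne\mathrm{NP}$. For each fixed rational $\lambda>0$ there is no polynomial-time approximation scheme for the best order. For $\lambda\le1$, the best ratio achievable in polynomial time is $1+\Theta(\lambda)$.
\end{corollary}
\begin{proof}
The lower bounds follow from Theorem \ref{thm-fixed}. It is shown in \cite{KKO} that $\Val_0(\sigma)\le(1+\lambda)\Val_\lambda(\sigma)$ for every order $\sigma$. Since also $\OPT_\lambda\le\OPT_0$, the order found in Theorem \ref{thm-upper} is a $(1+\lambda)/(1-\eps)$-approximation. Now take $\eps=\lambda/4$.
\end{proof}

\subsection{Large Loss Aversion}

It is shown in \cite{KKO} that, in a uniformly random order, a single threshold rule has expected utility $\Omega(1/\log\lambda)\cdot\expect[\max_iV_i]$ for large $\lambda$. This rule is still available to an agent that is told the order. A random order is therefore an $O(\log\lambda)$-approximation in expectation. We show that this is nearly the best possible.

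The reduction needs a fallback whose optimum is very close to $1$, and whose shortfall below $1$ is very hard to approximate.

\begin{lemma}\label{lem-shortfall}
Consider a balancing instance from Proposition \ref{prop-gap} and an integer $t\ge2$. Let $c_k=m+1-k$ and $K=\sum_kb_kc_k$. In time polynomial in $m$ and $t$, one can construct three-point distributions with values in $[0,1)$ whose optimum $P$ for a rational agent satisfies:
\begin{itemize}
\item $1-P\le(m+1)\,2^{-tK}$, if some orientation balances every vertex;
\item $1-P\ge2^{t-1}\,2^{-tK}$, otherwise.
\end{itemize}
\end{lemma}
\begin{proof}
Let $u_k=\sum_{j\le k}b_jc_j$ and $h_k=1-2^{-tu_k}$, so that $h_0=0$. For each endpoint $k$ of an edge $e$, give the edge the offer $(p_k,h_k)$ with $p_k=1-2^{-ta_ec_k}$.

To apply Claim \ref{clm-two}, let $k<k'$ be the endpoints. Both $a_ec_k$ and $u_k\ge dm$ are at least $a_ec_{k'}+1$. Therefore
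\[
p_kh_k\ge1-2^{1-t}\,2^{-ta_ec_{k'}}>p_{k'}>p_{k'}h_{k'} ,
\]
and the two offers can be realized.

For an orientation, put $\delta_k=\sum_{j\ge k}(\ell_j-b_j)c_j$. By \eqref{eq-W},
\[
1-W=2^{-tK}+\sum_{k=1}^m(h_k-h_{k-1})\,2^{-t\sum_{j\ge k}\ell_jc_j}.
\]
Since $h_k-h_{k-1}$ lies between $\frac12 2^{-tu_{k-1}}$ and $2^{-tu_{k-1}}$, the $k$th term of the sum lies between $\frac12 2^{-t(K+\delta_k)}$ and $2^{-t(K+\delta_k)}$. If every vertex is balanced, then every $\delta_k$ is $0$, and the first bound follows.

Otherwise some $\delta_k$ is non-zero. Summation by parts gives
\[
0=\sum_k(\ell_k-b_k)=\frac{\delta_1}{c_1}+\sum_{k\ge2}\delta_k\Bigl(\frac1{c_k}-\frac1{c_{k-1}}\Bigr).
\]
All the coefficients are positive, so some $\delta_k$ is negative, and hence at most $-1$. This gives the second bound.
\end{proof}

\begin{theorem}\label{thm-large}
Suppose that $\lambda$ is given in binary as part of the input. For every constant $0<\beta<1$, it is NP-hard to find a $(\log\lambda)^{1-\beta}$-approximate order, even with three-point distributions and with $\lambda$ larger than any given constant.
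\end{theorem}
\begin{proof}
Fix an integer $g>1/\beta$. We may assume that $m$ is large. Let $z=K^g$ and $t=2z$, and take the fallback from Lemma \ref{lem-shortfall}. Define $\lambda$ by $1+\lambda=2^{tK}/(m+1)$. Add $z$ anchors, each equal to $H=2z+1$ with probability $1/(2z)$, to $0$ with probability $1/2$, and to $1$ otherwise. An anchor $A$ satisfies $\expect[(A-1)^+]=1$ and $\expect[A\mid A>0]=3$. The whole instance has polynomial length.

Suppose first that some orientation balances every vertex, so that $(1+\lambda)(1-P)\le1$. Put the anchors first and then the fallback in its best order. Consider an anchor other than the last that shows $0$ or $1$. Stopping yields a utility of at most $1$. The agent could instead take the next non-zero anchor, and use the fallback rationally if there is none. This yields at least
\[
1+1-\tfrac12(1+\lambda)(1-P)>1 .
\]
So the agent sees all the anchors unless it first accepts $H$. Therefore
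\[
\OPT_\lambda\ge H\Bigl(1-\bigl(1-\tfrac1{2z}\bigr)^z\Bigr)\ge2z\bigl(1-e^{-1/2}\bigr)>\tfrac34z .
\]

Now suppose that no orientation balances every vertex, so that $(1+\lambda)(1-P)\ge2^{2z-1}/(m+1)$. Fix any order, and suppose that the first non-zero anchor shows $1$ and the agent continues. Its utility is at most $1$ plus the sum of $(A-1)^+$ over the later anchors. With probability at least $2^{-z}$ all later anchors are $0$, and conditional on this event its expected utility is at most $1-(1+\lambda)(1-P)$. Continuing is therefore worth at most
\[
1+z-2^{-z}(1+\lambda)(1-P)\le1+z-\frac{2^{z-1}}{m+1}<1,
\]
where we used that $z\ge K\ge m$ and that $m$ is large. So an agent that reaches the first non-zero anchor accepts it. As all fallback values are below $1$, we get $\OPT_\lambda\le1+3=4$.

The two cases differ by a factor of more than $z/6$. Since $\log_2\lambda\le tK=2K^{g+1}$, we have $z\ge(\frac12\log_2\lambda)^{g/(g+1)}$. As $g/(g+1)>1-\beta$ and $\lambda$ grows with $m$, the factor $z/6$ exceeds $(\log\lambda)^{1-\beta}$ for large $m$.
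\end{proof}

\appendix
\section{Rounding the Hard Instance}\label{app-round}

The numbers in Example \ref{exm-hard} are irrational, but each can be computed to inverse polynomial accuracy in polynomial time. This includes the middle value $y$ from Claim \ref{clm-two}, whose denominator $p-p'$ is $\Omega(1/(mB))$.

Replace each positive value, and the probability of each positive value, by a non-negative multiple of $1/Q$ that is smaller by at most $2/Q$. Move the leftover probability to $0$. For each candidate and each $v\in[0,23]$, this changes $\expect[\max\{V_i,v\}]$ by at most $2/Q+23\cdot4/Q=94/Q$. The value of an order is obtained by composing the maps $v\mapsto\expect[\max\{V_i,v\}]$, starting from $0$, and each of these maps is $1$-Lipschitz. So the value of every order changes by at most $94n/Q$.

We have $n=O(m)$, and the gap before rounding is at least $\Gamma=\gamma/(100B^2)=\Omega(m^{-2})$. Taking $Q$ to be a large enough constant multiple of $m^4$ makes the change at most $\Gamma/8$. Let $T$ be a multiple of $1/Q$ within $\Gamma/8$ of $W^*-\Gamma/2$, and let $\Delta=\Gamma/4$. These have the properties used in Theorem \ref{thm-lower}.

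For posted pricing the maps are $v\mapsto\max_{(p,h)}\{ph+(1-p)v\}$, where the maximum is over the buyer's offers. They are also $1$-Lipschitz, and rounding changes them by $O(1/Q)$, so the same argument applies.

\section{Missing Proof From Section \ref{sec-model}}\label{app-balance}

We use the PCP theorem with quasi-linear length \cite{BS,Dinur}, combined with the linear-size reduction to bounded occurrences \cite{PY}. Together they give constants $c,\gamma_0>0$ and $d\ge2$, and a polynomial-time map from 3-CNF formulas with $N$ clauses to 3-CNF formulas with $C=O(N\log^cN)$ clauses, with the following properties. Each variable occurs in at least one and in fewer than $d$ clauses. Satisfiable formulas map to satisfiable formulas. Unsatisfiable formulas map to formulas in which every assignment violates at least $\gamma_0C$ clauses.

The gadgets below are adapted from those used for graph balancing \cite{EKS}.

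\medskip\noindent{\bf Proof of Proposition \ref{prop-gap}:~~}
Let the new formula have $\nu$ variables, so that $\nu\le3C$ and $C<d\nu$. Create a vertex with target $d$ for each literal, a vertex with target $3$ for each clause, and a sink with target $d\nu-C$. Number them so that vertex $1$ is a literal. Add the following edges.
\begin{itemize}
\item Join the two literals of each variable by a \emph{heavy} edge of weight $d$.
\item Join each literal by a unit edge to each clause that contains it. Then join it by further unit edges to the sink, until it has exactly $d$ unit edges.
\item Join each clause to the sink by two unit edges.
\end{itemize}
The weights and the targets both sum to $B=3d\nu+2C$. There are $m=2\nu+C+1\le8C$ vertices, and $B=O(m)$.

Given a satisfying assignment, assign each heavy edge to its true literal. Each false literal takes all of its unit edges, and each true literal takes none of them. A clause with $j\ge1$ true literals has now received weight $j$, and it takes $3-j$ of its two edges to the sink. All literals and clauses are balanced, and therefore so is the sink.

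Conversely, given any orientation, declare a literal true if it receives its heavy edge. Suppose that a clause and all of its literals are balanced. The clause has load $3$, so it receives a unit edge from one of its literals. That literal receives fewer than $d$ unit edges but has load $d$, so it is true. Hence every violated clause is unbalanced or contains an unbalanced literal. Each vertex accounts for fewer than $d$ clauses in this way. If the original formula is unsatisfiable, it follows that at least $\gamma_0C/d\ge\gamma_0m/(8d)$ vertices are unbalanced.
\hspace*{\fill}$\Box$

\end{document}
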